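\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{opq}{Question}

\DeclareMathOperator{\Des}{{\mathsf{Des}}}
\DeclareMathOperator{\Chil}{{\mathsf{Chi}}}
\DeclareMathOperator{\paa}{{\mathsf{par}}}

\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\dom}[1]{{\EuScript D}(#1)}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\slam}{S_{\boldsymbol \lambda}}
\newcommand*{\tcal}{{\mathscr T}}

\begin{document}
\title[Weighted shifts whose squares have trivial domain]
{Hyponormal weighted shifts whose squares have trivial domain:
a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short self-contained proof is given of the theorem of Jab{\l}o\'nski,
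Jung and Stochel that exactly two directed trees carry a hyponormal
weighted shift with nonzero weights whose square has trivial domain.
The tree is exhausted by $k$-ary subtrees, and all the required
properties of the shift follow from counting children in these subtrees.
The same count gives subnormality and the analogous result for higher
powers.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{jjs}, Jab{\l}o\'nski, Jung and Stochel showed that a phenomenon
found by Naimark for symmetric operators \cite{nai} (see also
\cite{cher}) occurs among hyponormal weighted shifts on directed trees:
the square of such a shift may have trivial domain. They proved that a
directed tree carries a shift of this kind with nonzero weights if and
only if each vertex has a countably infinite set of children
\cite[Theorems 3.1 and 4.2]{jjs}. They choose the weights by an induction
over descendants, followed in the rootless case by an induction over
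ancestors. They then apply a description of the domain of the square and
the hyponormality criterion of \cite[Theorem 5.1.2 and Remark
5.1.5]{mem}. For the related problem on composition operators, see
\cite{bud}.

The simplest earlier construction known to us is due to Trepkowski
\cite[Section 6]{trep}. It was designed for the Aluthge transform, but the
series computed there also shows that the square has trivial domain. His
weights are explicit, so the inductions disappear. Dense definiteness,
hyponormality and triviality of the domain are checked by three separate
computations, and the second of them still rests on the criterion of
\cite{mem}. Later, Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel
\cite{bjjs} answered a question from \cite{jjs} by constructing subnormal
examples, for all powers. Their proof is much longer. It builds a
consistent system of measures inductively and invokes the subnormality
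criterion of \cite{bdjs}.

It is therefore natural to ask the following.
\begin{opq}
Can the weights be chosen so that hyponormality, or even subnormality, is
immediate from the definition?
\end{opq}
They can. Number the children of each vertex suitably by $1,2,3,\ldots$,
let $h(v)$ be the largest number carried by $v$ and its ancestors, and
give $v$ the weight $h(\paa(v))/h(v)$. The set $\{h\Le k\}$ is a $k$-ary
tree, and on it composition with the parent map is $\sqrt k$ times an
isometry. In Theorem \ref{main} this one fact yields dense definiteness,
triviality of the domain of the square and hyponormality, for rooted and
rootless trees at once. The proof needs no inductive choice of weights, no
formula for the adjoint and no result from the theory of weighted shifts.
A few more lines give the main theorem of \cite{bjjs} (Theorem
\ref{sub}).

Several ingredients are borrowed. The necessity part of Theorem
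\ref{main} is essentially the argument of \cite{jjs}, and the observation
on injectivity is in \cite{bjjs}. The numbering of children amounts to the
coordinates of \cite{trep}, where the weights depend on the sum of the
numbers rather than on their maximum. Discrete measures with a prescribed
number of finite moments are used in \cite{bdjs,bjjs}. The isometry $J$
below is an elementary instance of the known method of extending a
composition operator to a quasinormal one by adding a variable (cf.\
\cite{lam,comp,bdp}). What appears to be new is the exhaustion by $k$-ary
subtrees, together with the weights and the proof that it provides.

\section{Preliminaries}
We write $\nbb=\{1,2,\ldots\}$, and $\dom S$ for the domain of an
operator $S$ in a complex Hilbert space. Let $S$ be densely defined. It is
{\em hyponormal} if each $f\in\dom S$ lies in $\dom{S^*}$ and satisfies
$\|S^*f\|\Le\|Sf\|$. By the definition of the adjoint, this says exactly
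that
\begin{align}\label{hyp}
|\langle Sg,f\rangle|\Le\|g\|\,\|Sf\|,\quad f,g\in\dom S.
\end{align}
It is {\em subnormal} if it extends to a normal operator in a possibly
larger Hilbert space.

A {\em directed tree} $\tcal=(V,E)$ is a nonempty connected directed graph
without circuits in which each vertex $v$ has at most one parent
$\paa(v)$. Let $V^\circ$ be the set of vertices that have a parent; any
other vertex is called a {\em root}. The set of children of $u$ is
$\Chil(u)=\{v\in V^\circ\colon\paa(v)=u\}$. The {\em ancestors} of $v$ are
those of $v,\paa(v),\paa^2(v),\ldots$ that are defined, $v$ included, and
$\Des(u)$ is the set of vertices having $u$ as an ancestor. Having a
common ancestor is an equivalence relation that holds between the ends of
each edge. Hence, by connectedness,
\begin{align}\label{anc}
\text{any two vertices have a common ancestor.}
\end{align}
In particular, there is at most one root. Following \cite{bjjs}, we call
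$\tcal$ {\em extremal} if $\Chil(u)$ is countably infinite for all
$u\in V$.

For a complex function $f$ on any set, put
$\|f\|^2=\sum_x|f(x)|^2\in[0,\infty]$; we agree that $0\cdot\infty=0$. Let
$e_u\in\ell^2(V)$ be the indicator of $\{u\}$. Given complex weights
$\boldsymbol\lambda=\{\lambda_v\}_{v\in V^\circ}$ and any
$f\colon V\to\cbb$, define
\begin{align*}
(\varLambda f)(v)=\lambda_vf(\paa(v)),\quad v\in V^\circ,
\end{align*}
and let $\varLambda f$ vanish at the root, if there is one. The {\em
weighted shift} $\slam$ is the restriction of $\varLambda$ to
$\dom\slam=\{f\in\ell^2(V)\colon\varLambda f\in\ell^2(V)\}$.

\section{Directed trees carrying hyponormal $\slam$'s with
$\dom{\slam^2}=\{0\}$}
The next theorem is the main result of \cite{jjs}; it comprises Theorems
3.1 and 4.2 of that paper.

\begin{thm}\label{main}
For a directed tree $\tcal$, the three conditions below are equivalent:
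\begin{enumerate}
\item[(i)] some densely defined weighted shift $\slam$ on $\tcal$ with
nonzero weights satisfies $\dom{\slam^2}=\{0\}$,
\item[(ii)] $\tcal$ is extremal,
\item[(iii)] some hyponormal weighted shift $\slam$ on $\tcal$ with
nonzero weights satisfies $\dom{\slam^2}=\{0\}$.
\end{enumerate}
Every shift as in {\em (i)} or {\em (iii)} is injective. Extremal trees
form exactly two isomorphism classes, the rooted and the rootless one.
\end{thm}

\begin{proof}
The implication (iii)$\Rightarrow$(i) is trivial, and injectivity follows
from $\ker\slam\subseteq\dom{\slam^2}$.

(i)$\Rightarrow$(ii) Given $u\in V$, density provides $f\in\dom\slam$ with
$f(u)=1$. Then
\begin{align*}
\|\varLambda e_u\|^2=\sum_{v\in\Chil(u)}|\lambda_v|^2
\Le\|\slam f\|^2<\infty.
\end{align*}
Thus every $e_u$ is in $\dom\slam$ and, as the weights are nonzero, every
$\Chil(u)$ is at most countable. If some $\Chil(u)$ were finite, then
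$\slam e_u=\sum_{v\in\Chil(u)}\lambda_ve_v$ would be in $\dom\slam$. This
would give $e_u\in\dom{\slam^2}$, which is impossible.

(ii)$\Rightarrow$(iii) Fix $o\in V$. Choose $\nu\colon V\to\nbb$ that maps
each $\Chil(u)$ bijectively onto $\nbb$ and equals $1$ on the ancestors of
$o$. This can be done because the sets $\Chil(u)$ are disjoint and, there
being no circuits, each contains at most one ancestor of $o$. Put
\begin{align*}
h(v)=\max\{\nu(w)\colon w\text{ is an ancestor of }v\},\qquad
V_k=\{v\in V\colon h(v)\Le k\}.
\end{align*}
The maximum exists since, by \eqref{anc}, all but finitely many ancestors
of $v$ are ancestors of $o$. For $v\in\Chil(u)$ we have
$h(v)=\max\{h(u),\nu(v)\}$. Hence, for each $k\in\nbb$,
\begin{enumerate}
\item[($\dag$)] a vertex in $V_k$ has exactly $k$ children in $V_k$, and a
vertex outside $V_k$ has none.
\end{enumerate}

For $v\in V^\circ$, $k\in\nbb$ and an arbitrary $f\colon V\to\cbb$, set
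\begin{align}\label{def}
\lambda_v=\frac{h(\paa(v))}{h(v)},\qquad
c_k=\frac1{k^2}-\frac1{(k+1)^2},\qquad
J_kf=\sqrt{c_k}\,(hf)|_{V_k}.
\end{align}
Since $\sum_{k\Ge h(v)}c_k=h(v)^{-2}$, changing the order of summation
gives
\begin{align}\label{iso}
\sum_{k=1}^\infty\|J_kf\|^2=\|f\|^2.
\end{align}
Since $h(v)(\varLambda f)(v)=(hf)(\paa(v))$ for $v\in V^\circ$, the count
($\dag$) gives
\begin{align}\label{count}
\|J_k\varLambda f\|^2
=c_k\sum_{v\in V_k\cap V^\circ}|(hf)(\paa(v))|^2
=k\,\|J_kf\|^2.
\end{align}
These two identities show that, for $m\in\nbb$,
\begin{align}\label{pow}
\|\varLambda^mf\|^2=\sum_{k=1}^\infty k^m\|J_kf\|^2
=\sum_{u\in V}|(hf)(u)|^2\sum_{k\Ge h(u)}k^mc_k.
\end{align}
As $k^3c_k\to2$, the inner series converges for $m=1$ and diverges for
$m=2$. So $\dom\slam$ contains every $e_u$ and is dense, whereas
$\|\varLambda^2f\|=\infty$ for all $f\neq0$, whence $\dom{\slam^2}=\{0\}$.

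By \eqref{iso}, the linear map $Jf=(J_kf)_{k\in\nbb}$ is an isometry of
$\ell^2(V)$ into $\bigoplus_k\ell^2(V_k)$, so it preserves inner products.
For $f,g\in\dom\slam$, the Cauchy--Schwarz inequality and \eqref{count}
now yield
\begin{align*}
|\langle\slam g,f\rangle|
\Le\sum_{k=1}^\infty\|J_k\slam g\|\,\|J_kf\|
=\sum_{k=1}^\infty\|J_kg\|\,\|J_k\slam f\|
\Le\|g\|\,\|\slam f\|.
\end{align*}
This is \eqref{hyp}, and (iii) is proved.

It remains to count the extremal trees; this is routine, and is left to
the reader in \cite{jjs,bjjs}. A rooted one is formed by the finite words
over $\nbb$. A rootless one is formed by the sequences
$(j_i)_{-\infty<i\Le m}$ in $\nbb$, where $m$ ranges over the integers and
$j_i=1$ for all but finitely many $i$. In both cases the parent is
obtained by deleting the last term. Now let $\tcal$ and $\tcal'$ be
extremal, with $o,\nu$ and $o',\nu'$ as above. Reading $\nu$ along the
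directed paths that start at $u$, with $u$ omitted, identifies $\Des(u)$
with the tree of finite words. By \eqref{anc}, this settles the rooted
case. In the rootless case, matching equal words gives isomorphisms
$\Des(\paa^m(o))\to\Des(\paa^m(o'))$ for $m\Ge0$. Each extends the
preceding one, because passing from $m$ to $m+1$ prefixes every word with
$1$ in both trees. By \eqref{anc}, their union is an isomorphism of
$\tcal$ onto $\tcal'$.
\end{proof}

\section{Subnormal weighted shifts $\slam$ with
$\dom{\slam^{n+1}}=\{0\}$}
The shift just constructed is in fact subnormal, and raising its weights
to a suitable power gives the main theorem of \cite{bjjs}. Nothing in this
section is needed for Theorem \ref{main}.

\begin{thm}\label{sub}
Let $\tcal$ be an extremal directed tree, let $h$ be as in the proof of
Theorem {\em \ref{main}}, and let $n\in\nbb$. The weighted shift $\slam$
with weights
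\begin{align*}
\lambda_v=\Big(\frac{h(\paa(v))}{h(v)}\Big)^{(n+1)/2},\quad v\in V^\circ,
\end{align*}
is subnormal, $\slam^n$ is densely defined, and
$\dom{\slam^{n+1}}=\{0\}$.
\end{thm}

\begin{proof}
Keep the sets $V_k$, and put $H=h^{(n+1)/2}$,
\begin{align*}
c_k=\frac1{k^{n+1}}-\frac1{(k+1)^{n+1}},\qquad
J_kf=\sqrt{c_k}\,(Hf)|_{V_k}.
\end{align*}
Then $\sum_{k\Ge h(v)}c_k=H(v)^{-2}$ for $v\in V$, and
$H(v)(\varLambda f)(v)=(Hf)(\paa(v))$ for $v\in V^\circ$. Hence
\eqref{iso}--\eqref{pow} hold with $Hf$ in place of $hf$. As
$k^{n+2}c_k\to n+1$, the inner series in \eqref{pow} converges for
$m\Le n$ and diverges for $m=n+1$. Thus $\dom{\slam^n}$ contains every
$e_u$, and $\dom{\slam^{n+1}}=\{0\}$.

By ($\dag$), the formula $(U_kg)(v)=k^{-1/2}g(\paa(v))$, with value $0$ at
the root, defines an isometry $U_k$ on $\ell^2(V_k)$, and
$J_k\varLambda f=\sqrt k\,U_kJ_kf$ for $f\in\ell^2(V)$. Let
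\begin{align*}
W_k=\begin{bmatrix}U_k&I-U_kU_k^*\\0&U_k^*\end{bmatrix}
\end{align*}
be the standard (Halmos) unitary extension of $U_k$, where $\ell^2(V_k)$
is identified with the first summand of $\ell^2(V_k)\oplus\ell^2(V_k)$.
The operator $N=\bigoplus_k\sqrt k\,W_k$, defined on the sequences $(x_k)$
with $\sum_kk\|x_k\|^2<\infty$, is normal, being an orthogonal sum of
normal operators. If $f\in\dom\slam$, then $Jf=(J_kf)_{k\in\nbb}$ is in
$\dom N$ by \eqref{pow} with $m=1$, and $NJf=J\slam f$. Since $J$ is an
isometry, $\slam$ is subnormal.
\end{proof}

\begin{rem}
Suppose that $\tcal$ is rootless, and let $\mu$ be the measure on $V$ with
$\mu(\{v\})=h(v)^{-n-1}$. The map $f\mapsto Hf$ is a unitary from
$\ell^2(V)$ onto $L^2(\mu)$, and it transforms the shift of Theorem
\ref{sub} into the composition operator $Cg=g\circ\paa$ with its maximal
domain. So $C$ is subnormal, $C^n$ is densely defined and
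$\dom{C^{n+1}}=\{0\}$. This recovers the existence results for composition
operators in \cite{bjjs} and in the journal version of \cite{jjs}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bud} P. Budzy\'nski, {\em A note on unbounded hyponormal
composition operators in $L^2$-spaces}, J. Funct. Spaces Appl. (2012).

\bibitem{bdjs} P. Budzy\'nski, P. Dymek, Z. J. Jab{\l}o\'nski, J. Stochel,
{\em Subnormal weighted shifts on directed trees and composition operators
in $L^2$-spaces with non-densely defined powers}, Abstr. Appl. Anal.
(2014); arXiv:1309.0689.

\bibitem{bdp} P. Budzy\'nski, P. Dymek, A. P{\l}aneta, {\em Quasinormal
extensions of subnormal operator-weighted composition operators in
$\ell^2$-spaces}, arXiv:1606.02476.

\bibitem{comp} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, {\em Unbounded subnormal composition operators in
$L^2$-spaces}, J. Funct. Anal. {\bf 269} (2015); arXiv:1303.6486.

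\bibitem{bjjs} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung,
J. Stochel, {\em A subnormal weighted shift on a directed tree whose $n$th
power has trivial domain}, J. Math. Anal. Appl. {\bf 435} (2016);
arXiv:1409.8022.

\bibitem{cher} P. R. Chernoff, {\em A semibounded closed symmetric
operator whose square has trivial domain}, Proc. Amer. Math. Soc. {\bf 89}
(1983), 289--290.

\bibitem{mem} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, {\em Weighted
shifts on directed trees}, Mem. Amer. Math. Soc. {\bf 216} (2012),
no.~1017; arXiv:0911.3821.

\bibitem{jjs} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, {\em A
hyponormal weighted shift on a directed tree whose square has trivial
domain}, Proc. Amer. Math. Soc. {\bf 142} (2014), 3109--3116;
arXiv:1104.5195 (theorem numbers refer to the preprint).

\bibitem{lam} A. Lambert, {\em Normal extensions of subnormal composition
operators}, Michigan Math. J. {\bf 35} (1988), 443--450.

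\bibitem{nai} M. Naimark, {\em On the square of a closed symmetric
operator}, C. R. (Doklady) Acad. Sci. URSS (N.S.) {\bf 26} (1940),
866--870.

\bibitem{trep} J. Trepkowski, {\em Aluthge transforms of weighted shifts
on directed trees}, J. Math. Anal. Appl. {\bf 425} (2015);
arXiv:1401.4415 (section numbers refer to the preprint).

\end{thebibliography}
\end{document}
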